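\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\ $\blacksquare$\par\bigskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\sqrt{-1}\,}
\renewcommand{\bar}{\overline}

\begin{document}

\begin{center}
{\LARGE\bf Subvarieties of $SL(n,\HH)$-manifolds\\[2mm] and the Stokes formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

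\begin{quote}\small
{\bf Abstract.} Let $M$ be a hypercomplex manifold which has Obata holonomy in $SL(n,\HH)$ and carries an HKT metric. Soldatenkov and Verbitsky proved that, for all but countably many induced complex structures $L$, there are no compact divisors in $(M,L)$, and its compact subvarieties of codimension 2 are trianalytic. We give a short, elementary proof. One explicit closed form shows that the homology class of a divisor, or of a non-trianalytic subvariety of codimension 2, determines $L$ up to sign. The theorem follows because there are only countably many homology classes.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Hypercomplex manifolds and HKT metrics}

\begin{definition}
A {\bf hypercomplex structure} on a manifold $M$ consists of three complex structures with $IJ=-JI=K$. The operators $L=aI+bJ+cK$, where $(a,b,c)$ runs through the unit sphere $S^2\cong\C P^1$, are the {\bf induced complex structures}.
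\end{definition}

Throughout, $M$ is connected, second countable and of real dimension $4n$. It need not be compact. Obata \cite{Ob} showed that exactly one torsion-free connection $\nabla$ on $M$ satisfies $\nabla I=\nabla J=\nabla K=0$. In particular, each induced $L$ is integrable and gives a complex manifold $(M,L)$. Hodge types and the operators $\partial$, $\bar\partial$ refer to $I$, unless we say otherwise.

\begin{definition}
We call $M$ an {\bf $SL(n,\HH)$-manifold} if it carries a non-zero $\nabla$-parallel $(2n,0)$-form. This is the same as asking that the holonomy of $\nabla$ lie in $SL(n,\HH)$.
\end{definition}

\begin{definition}
A Riemannian metric $g$ on $M$ is {\bf quaternionic Hermitian} if $I,J,K$ are orthogonal. Put $\omega_L=g(L\cdot,\cdot)$. Then $\Omega=\omega_J+\ii\omega_K$ is a non-degenerate $(2,0)$-form, and $g$ is an {\bf HKT metric} when $\partial\Omega=0$.
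\end{definition}

HKT geometry goes back to Howe and Papadopoulos \cite{HP}. The description by the equation $\partial\Omega=0$ is taken from \cite{GP}.

\subsection{Subvarieties for a generic induced complex structure}

By a {\bf subvariety} of $(M,L)$ we mean a non-empty closed analytic subset of pure dimension. Its dimension and codimension are counted over $\C$.

\begin{definition}
A subvariety of $(M,L)$ is {\bf trianalytic} if it remains analytic for every other induced complex structure.
\end{definition}

On a compact hyperk\"ahler manifold, only countably many induced complex structures admit divisors (Fujiki, \cite{Fu}). Verbitsky proved that, outside a countable set of induced complex structures, all compact subvarieties are trianalytic, even if the hyperk\"ahler manifold is not compact (\cite{V1}, \cite{V2}). Neither statement extends to all hypercomplex manifolds: the Hopf surface $(\HH\setminus 0)/2^{\Z}$ is elliptic for each $L$. The following theorem is the main result of Soldatenkov and Verbitsky \cite{SV}, and our purpose is to give a simpler proof of it.

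\begin{theorem}\label{main}
Suppose that an $SL(n,\HH)$-manifold $M$ carries an HKT metric. Then, for all induced complex structures $L$ outside a countable set $S\subset\C P^1$, there are no compact divisors in $(M,L)$, and every compact subvariety of $(M,L)$ of codimension 2 is trianalytic.
\end{theorem}

\begin{pf}
This is deduced from Theorem \ref{homology} in Section \ref{proofs}.
\end{pf}

The companion result of \cite{SV} on Lagrangian subvarieties follows as well (Remark \ref{lagr}). Later work treats other classes of hypercomplex manifolds: see \cite{AbV} for nilmanifolds, and \cite{PF} for compact manifolds such that some $(M,L)$ is K\"ahler.

The proof in \cite{SV} starts from a family of calibrations, one for each $L$, which is built in \cite{GV} from the quaternionic Dolbeault complex and the maps ${\cal V}_{p,q}$ of \cite{V3}. Pairing this family with a homology class gives a function on the sphere. Using the $SU(2)$-weight decomposition, one shows that an unwanted subvariety produces a strict extremum of this function. A finiteness theorem from real algebraic geometry then shows that there are finitely many such extrema.

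We use none of these tools, and compare just two complex structures at a time. For subvarieties of codimension $p$, consider the form
\[
\Theta=\Omega^{n-p}\wedge\bar\Phi,
\]
where $\Phi$ is the parallel $(2n,0)$-form. A count of Hodge types shows that $\Theta$ is closed and that it vanishes on subvarieties of $(M,I)$. A Gram--Schmidt computation shows that it has positive integral over each unwanted subvariety of $(M,aI+bJ)$, $b>0$. Hence the latter cannot be homologous to the former.

Several ingredients are borrowed. The plan of attaching finitely many complex structures to each homology class is that of \cite{V2} and \cite{SV}. The product $\Omega^{n-p}\wedge\bar\Phi$ occurs in \cite{V3}, \cite{GV} and \cite{SV}, inside the identity which characterizes the calibrations. The positivity we use is an elementary case of the positivity of $(2p,0)$-forms studied in \cite{AlV}. For $p=n$ it is related to the fact that a holomorphic Lagrangian becomes special Lagrangian after a rotation of the complex structure (\cite{Hi}, \cite{GV}). Testing a homology class against a closed form of the wrong Hodge type is classical in the hyperk\"ahler case. The simplification comes from integrating $\Theta$ itself, over subvarieties of a different complex structure.

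\section{A closed form on an $SL(n,\HH)$-manifold}

This section fixes the notation and constructs $\Theta$. Let $g$ be a quaternionic Hermitian metric on a hypercomplex manifold $M$.

\subsection{The quaternionic action on forms}

A quaternion $h$ acts on covectors by $h\alpha=\alpha\circ\bar h$. For $|h|=1$ we extend this action multiplicatively and $\C$-linearly to all forms. The $(1,0)$-part of a real covector $\alpha$ is then $\frac12(\alpha+\ii I\alpha)$. Put
\[
\sigma(\alpha):=4(\alpha\wedge J\alpha)^{2,0}
=(\alpha+\ii I\alpha)\wedge(J\alpha+\ii K\alpha).
\]
Let $e_1,\dots,e_n$ be a quaternionic orthonormal basis of $T_x^*M$, meaning that the covectors $e_j,Ie_j,Je_j,Ke_j$ are orthonormal. Writing out $\omega_J$ and $\omega_K$ in this basis gives
\begin{equation}\label{Omega}
\Omega=\sigma(e_1)+\dots+\sigma(e_n).
\end{equation}

Any triple of induced complex structures obeying the quaternionic relations has the form $(hIh^{-1},hJh^{-1},hKh^{-1})$ with $|h|=1$. We call it a {\bf rotation} of $(I,J,K)$. The operator $h$ is parallel, it takes the old Hodge decomposition to the new one, and the new $(2,0)$-form of $g$ is $h\Omega$. Thus the $SL(n,\HH)$ condition survives rotations. The choice $h=J$ gives the triple $(-I,J,-K)$, so that $J\Omega=\bar\Omega$.

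The HKT condition also survives rotations. This is standard (see \cite[Proposition 2]{GP}), and we include a proof for completeness.

\begin{lemma}\label{rotate}
For each $k\geq0$, the condition $\partial(\Omega^k)=0$ is preserved by rotations of $(I,J,K)$.
\end{lemma}

\begin{pf}
Let $\eta=\Omega^k$, let $X_j$ be a local frame of $T^{1,0}M$, and let $\xi_j$ be the dual coframe. Since $\nabla$ is torsion-free and preserves types, the operator $\partial_h$ of the complex structure $hIh^{-1}$ equals $\sum_j h\xi_j\wedge\nabla_{hX_j}$. Hence
\[
D(h):=h^{-1}\partial_h(h\eta)=\sum_j\xi_j\wedge\nabla_{hX_j}\eta .
\]
We have $IX_j=\ii X_j$ and $KX_j=-\ii JX_j$, so $D(h)$ is a complex linear combination of $D(1)=\partial\eta$ and $D(J)=J^{-1}\,\bar{\partial\eta}$. Both vanish if $\partial\eta=0$.
\end{pf}

\subsection{The form $\Theta$}

Now let $M$ be an $SL(n,\HH)$-manifold. Scale its parallel $(2n,0)$-form $\Phi$ so that it equals $\Omega^n$ at one point, and write $\Phi=f\Omega^n$. The parallel form $J\Phi-\bar\Phi$ vanishes at that point, hence everywhere. Therefore the nowhere zero function $f$ is real, and $f>0$ by connectedness. For $1\leq p\leq n$, put
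\[
\Theta:=\Omega^{n-p}\wedge\bar\Phi\ \in\ \Lambda^{2n-2p,\,2n}(M,I).
\]
The form $\bar\Phi$ is closed, being parallel for a torsion-free connection. It has type $(0,2n)$, so its product with any $(0,1)$-form is zero. Consequently,
\begin{equation}\label{closed}
d\Theta=\partial(\Omega^{n-p})\wedge\bar\Phi .
\end{equation}

\section{Subvarieties and their homology classes}\label{proofs}

We first find the sign of $\Theta$ on a subspace which is complex for a structure other than $\pm I$. We write $\HH W$ for the quaternionic span of a subspace $W$.

\begin{proposition}\label{positive}
Let $L=aI+bJ$ be an induced complex structure with $b>0$. Let $W\subset T_xM$ be an $L$-invariant subspace of complex codimension $p$, where $1\leq p\leq n$, and orient $W$ by $L$. Then $\Theta|_W$ is real and non-negative. It is positive if $\HH W=T_xM$.
\end{proposition}

\begin{pf}
The annihilator $N\subset T^*_xM$ of $W$ is $L$-invariant. Choose a real basis $\alpha_1,L\alpha_1,\dots,\alpha_p,L\alpha_p$ of $N$, and let $\nu$ be the wedge product of its elements, in this order. Multiplication by $\nu$ identifies top degree forms on $W$ with top degree forms on $T_xM$, and it respects the orientations given by $L$. So it suffices to find the sign of $\Theta\wedge\nu$.

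Because of the factor $\bar\Phi$, only the $(2,0)$-part of each $\alpha_j\wedge L\alpha_j$ contributes to this product. That part is $\frac b4\sigma(\alpha_j)$, since $\alpha_j\wedge I\alpha_j$ has type $(1,1)$. Thus
\begin{equation}\label{product}
\Theta\wedge\nu=(b/4)^p\,\Omega^{n-p}\wedge
\sigma(\alpha_1)\wedge\dots\wedge\sigma(\alpha_p)\wedge\bar\Phi .
\end{equation}
The $(1,0)$-part of any element of $\HH\alpha_k$ is a linear combination of the two factors of $\sigma(\alpha_k)$. Hence the right side of \eqref{product} does not change when an element of $\HH\alpha_k$ is added to $\alpha_j$, $j\neq k$. By the Gram--Schmidt process over $\HH$, we may therefore replace each $\alpha_j$ there by $r_je_j$. Here $e_1,\dots,e_n$ is a quaternionic orthonormal basis, and $r_j\geq0$ is the distance from $\alpha_j$ to $\HH\alpha_1+\dots+\HH\alpha_{j-1}$. The forms $\sigma(e_j)$ commute and have square zero, so \eqref{Omega} gives
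\[
\Theta\wedge\nu=(b/4)^p\,\frac{(n-p)!}{n!}\,(r_1\cdots r_p)^2\,
f\;\Omega^n\wedge\bar\Omega^{\,n}.
\]
The volume form $\Omega^n\wedge\bar\Omega^{\,n}$ is positive for the orientation of $I$. This is also the orientation of $L$, because the sphere of induced complex structures is connected. Hence $\Theta|_W\geq0$.

Finally, $K$ anticommutes with $L$, so $\HH W=W+KW$. If this is all of $T_xM$, then its annihilator $N\cap KN$ is zero. In that case $\HH N=N\oplus KN$ has real dimension $4p$. So $\alpha_1,\dots,\alpha_p$ are independent over $\HH$, and all $r_j$ are positive.
\end{pf}

\begin{definition}
A subvariety $Z\subset(M,L)$ is {\bf spanning} if $\HH\,T_xZ=T_xM$ for at least one smooth point $x\in Z$.
\end{definition}

Recall that a compact subvariety $Z$ of dimension $m$ has a fundamental class $[Z]\in H_{2m}(M,\Z)$. By the Stokes formula for analytic sets, the integral of a closed form over the smooth locus of $Z$ depends only on $[Z]$ (see \cite[Chapter 0]{GH}).

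\begin{theorem}\label{homology}
Let $M$ be an $SL(n,\HH)$-manifold and $1\leq p\leq n$. Assume that some quaternionic Hermitian metric on $M$ satisfies $\partial(\Omega^{n-p})=0$, as any HKT metric does.
\begin{description}
\item[(i)] Let $Z\subset(M,L)$ and $Z'\subset(M,L')$ be compact subvarieties of codimension $p$ with $[Z]=[Z']$. If $Z$ is spanning, then $L'=\pm L$.
\item[(ii)] The set $S_p$ of those $L$ for which $(M,L)$ contains a compact spanning subvariety of codimension $p$ is countable.
\end{description}
\end{theorem}

\begin{pf}
Suppose that $L'\neq\pm L$. By Lemma \ref{rotate}, we may rotate the triple so that $L'=I$ and $L=aI+bJ$ with $b>0$. Construct $\Theta$ for this triple. It is closed by \eqref{closed}. The $(0,2n)$-form $\bar\Phi$ restricts to zero on $Z'$, because $Z'$ is $I$-complex of dimension less than $2n$. On the smooth locus of $Z$, the form $\Theta$ is non-negative everywhere and positive somewhere, by Proposition \ref{positive}. This gives the contradiction
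\[
0=\int_{Z'}\Theta=\int_Z\Theta>0,
\]
and (i) follows. By (i), each element of the countable group $H_{4n-2p}(M,\Z)$ accounts for at most two points of $S_p$. This proves (ii).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Put $S=S_1\cup S_2$, with $S_2=\emptyset$ if $n=1$, and let $L\notin S$. A proper quaternionic subspace of $T_xM$ has real dimension at most $4n-4$. Therefore every divisor is spanning, and $(M,L)$ has no compact divisors.

Let $Z\subset(M,L)$ be a compact subvariety of codimension 2. If $n=1$, it is a finite set, hence trianalytic. If $n\geq2$, it is not spanning. At each smooth point we then have
\[
\dim_\R\HH\,T_xZ\leq 4n-4=\dim_\R T_xZ,
\]
so $T_xZ$ is a quaternionic subspace. Thus the smooth locus of $Z$ is a complex submanifold of $(M,L')$ for every induced $L'$.

If $Z$ has singular points, we finish with Shiffman's removable singularity theorem \cite{Sh}. It says that if $E$ is a closed subset of a complex manifold $X$, of zero $(2m-1)$-dimensional Hausdorff measure, then any analytic subset of $X\setminus E$ of pure dimension $m$ has analytic closure in $X$. Take $X=(M,L')$ and $m=2n-2$, and let $E$ be the singular locus of $Z$. It is a countable union of submanifolds of real dimension at most $2m-2$, so the theorem applies. Hence $Z=\bar{Z\setminus E}$ is analytic in $(M,L')$.
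\end{pf}

\begin{remark}\label{lagr}
Theorem \ref{homology} also gives the other two results of \cite{SV}. Let $Z\subset(M,L)$ have dimension $n+i$ with $0\leq i<n$, and rotate the triple so that $L=I$. Then $\HH\,T_xZ=T_xZ+JT_xZ$. So $Z$ fails to be spanning exactly when $\dim_\C(T_xZ\cap JT_xZ)>2i$ at all smooth points, which is the conclusion of \cite[Theorem 3.2]{SV}.

Next, suppose that $Z$ is {\bf holomorphic Lagrangian}, that is, $i=0$ and $\Omega|_Z=0$ for some quaternionic Hermitian metric. Then $JT_xZ$ is the orthogonal complement of $T_xZ$, and $Z$ is spanning. For $p=n$, the hypothesis of Theorem \ref{homology} holds for every quaternionic Hermitian metric. Hence on any $SL(n,\HH)$-manifold, HKT or not, compact holomorphic Lagrangian subvarieties occur for only countably many $L$.
\end{remark}

\begin{remark}
To exclude divisors we needed only $\partial(\Omega^{n-1})=0$. Metrics with this property are known as {\bf quaternionic balanced} (see \cite{FG}).
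\end{remark}

Our argument does not settle whether the assumption on the metric can be dropped altogether. This was asked in \cite{SV}, and for compact $M$ a stronger statement is conjectured in \cite{AbV}. The proof above suggests a related problem.

\begin{question}
Does Theorem \ref{homology} (i) hold on every compact $SL(n,\HH)$-manifold, with no assumption on the metric?
\end{question}

\end{document}
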